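\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{finiteness_thm}{Finiteness Theorem (6.1)}
\newtheorem*{surgery_cor}{Surgery Corollary (6.2)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\HH{\mathbb H}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\NN{\mathcal N}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Finiteness for knots of small rational genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed, irreducible, orientable $3$-manifold contains only finitely many hyperbolic knots of rational genus less than $1/4$, up to homeomorphism. In a rational homology sphere the bound improves to $1/2-1/(2q)$, where $q$ is the least prime dividing the order of the knot. At rational genus $1/2$ finiteness fails. It follows that only finitely many hyperbolic knots in $S^3$ yield a given irreducible manifold by a surgery whose numerator is at least $4g-1$, or is a prime greater than $2g$, where $g$ is the genus of the knot. The knots in this range need not be geodesics, and the ambient manifold need not be hyperbolic. The proof combines a count of Scharlemann cycles with an area estimate in a geometric limit.
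\end{abstract}

\maketitle

\section{Introduction}

Suppose that a knot $K$ in a closed orientable $3$-manifold $M$ has finite order in $H_1(M)$. A \emph{$p$-Seifert surface} for $K$ is an oriented surface $S$ embedded in the knot exterior, with boundary running $p$ times along $K$. The \emph{rational genus} $\|K\|$ is the least value of $-\chi(S)/2p$, where disks and spheres are ignored.

Much of the interest in this invariant comes from asking how far a knot is determined by having small rational genus. The Berge conjecture is a question of this kind. It would follow if each homology class in a lens space contained at most one knot of rational genus less than $1/2$; see Rasmussen \cite{Ras}, Ni--Wu \cite{NW} and Greene--Ni \cite{GN}. Baker \cite{Baker} proved that a knot in a lens space is $1$-bridge if it has a $p$-Seifert surface with connected boundary and $-\chi(S)/2p<1/4$. The conjecture itself is open; see Schmalian--Sivek \cite{SS} for recent progress.

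For arbitrary $M$, Calegari and Gordon \cite{CG} classified the knots with $\|K\|<1/402$. If such a knot is \emph{hyperbolic} (that is, if $M-K$ is hyperbolic), then its meridian is long, $M$ is hyperbolic, and $K$ is a short geodesic. So there are finitely many such knots in $M$. This mechanism stops well short of the range relevant to the Berge conjecture. For instance, the core of $19$-surgery on the $(-2,3,7)$-pretzel knot is a hyperbolic knot in a lens space, and its rational genus is $9/38<1/4$. When the meridian is short, the geometry of $M$ in general says very little about that of $M-K$. Indeed, for each integer $n$ there are infinitely many knots in $S^3$ with the same $n$-surgery \cite{AJLO}.

\smallskip

The aim of this paper is to show that finiteness survives far into this range, in every irreducible $3$-manifold. We argue by contradiction, passing information along the chain
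$$\text{rational genus}\longrightarrow\text{embedded surfaces}\longrightarrow\text{singular surfaces}\longrightarrow\text{geometry}.$$
Given infinitely many knots $K_n$ in $M$, a geometric limit provides a fixed compact manifold $Y$ which contains a copy of each $K_n$ together with a $p$-Seifert surface. A combinatorial argument shows that disks and annuli in $Y$ can be moved off the knot. It follows that a singular surface needs to pass near the knot only in proportion to its Euler characteristic in $Y$. Comparing this with its area in $M-K_n$, we find that any fixed essential surface in $M$ has bounded area outside $Y$. Finitely many such surfaces fill $M$, and so there is no room for $M-K_n$ to become large.

\smallskip

In \S\ref{s:seifert} we count the faces into which another surface cuts a $p$-Seifert surface. This count is applied to spheres, disks and annuli in \S\ref{s:embedded}. Singular surfaces are the subject of \S\ref{s:singular}, and \S\ref{s:limits} contains the geometric limit and the area estimate. The main results are deduced in \S\ref{s:finiteness}.

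\subsection{Statement of results}

\begin{finiteness_thm}
Let $M$ be a closed, irreducible, orientable $3$-manifold. Up to homeomorphism of $M$:
\begin{enumerate}
\item there are only finitely many hyperbolic knots $K\subset M$ with $\|K\|<1/4$; and
\item if $M$ is a rational homology sphere, there are only finitely many homologically non-trivial hyperbolic knots $K\subset M$ with
$$\|K\|<\frac12-\frac1{2q},$$
where $q$ is the least prime dividing the order of $[K]$ in $H_1(M)$.
\end{enumerate}
\end{finiteness_thm}

If $M$ is hyperbolic, its mapping class group is finite \cite{GMT}, so these knots are finite in number up to isotopy. The bound in (2) tends to $1/2$ as $q$ grows, and the twist knots in $S^3$ show that finiteness fails at $1/2$. One consequence is that a homology class whose least rational genus is in the stated range has only finitely many hyperbolic genus minimizers, up to homeomorphism. Another concerns Dehn surgery.

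\begin{surgery_cor}
Let $M$ be a closed irreducible $3$-manifold with $|H_1(M)|=p\ge2$, and let $q$ be the least prime dividing $p$. Only finitely many hyperbolic knots $J\subset S^3$ with $2g(J)-1<p-p/q$ have a surgery homeomorphic to $M$. The inequality holds if
\begin{enumerate}
\item $p\ge 4g(J)-1$; or
\item $p$ is odd and $p\ge 3g(J)-1$; or
\item $p$ is prime and $p>2g(J)$.
\end{enumerate}
\end{surgery_cor}

These results give finiteness and not uniqueness, so they do not settle the Berge conjecture. The proof is not effective. It does not treat non-hyperbolic knots, or the interval between the bounds above and $1/2$; see Remark~\ref{r:gap}.

\subsection{Attributions}

Lemma~\ref{l:count} is an embedded version of the count by which Chen \cite{Chen} and Ivanov--Klyachko \cite{IK} bound commutator length in free products. It is also a quantitative form of an argument of Hayashi--Motegi \cite{HM} that produces Scharlemann cycles. Construction~\ref{c:swap} goes back to Scharlemann \cite{Sch}. Lackenby \cite{Lack} used area to compare boundary length with Euler characteristic for handlebody fillings, and Agol \cite{Agol2} used geometric limits to study exceptional fillings. Lemma~\ref{l:fill} uses the compactness argument of Bergeron--Wise \cite{BW}.

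\section{$p$-Seifert surfaces}\label{s:seifert}

\subsection{Definitions}

All $3$-manifolds are orientable. We write $N(K)$ for a regular neighborhood of a knot $K$.

\begin{definition}
Let $K$ be a knot in a compact $3$-manifold $Y$. A \emph{$p$-Seifert surface} for $K$ is a compact oriented surface $S$ embedded in $\inte Y-\inte N(K)$, with $\partial S=S\cap\partial N(K)$ and $[\partial S]=p[K]$ in $H_1(N(K))$. It is \emph{good} if it is incompressible in the exterior of $K$, has no closed components, and its boundary consists of coherently oriented essential curves on $\partial N(K)$. It is \emph{small} if it is good, $p\ge2$, and
$$-\chi(S)<p-p/q,$$
where $q$ is the least prime dividing $p$.
\end{definition}

Unlike \cite{CG}, we allow a good surface to be disconnected. In all our applications $\partial N(K)$ is incompressible in the exterior, so a good surface has no disk components. Any $p$-Seifert surface can be made good without changing $p$ or increasing its Thurston complexity, and $\|K\|=-\chi(S)/2p$ for some good $S$. In a rational homology sphere one may take $p$ to be the order of $[K]$. See \cite[\S2]{CG} for these facts. Thus every knot in the Finiteness Theorem has a small $p$-Seifert surface for some $p$.

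\subsection{Counting faces}

Let $S$ be a good $p$-Seifert surface. We take $\partial S$ transverse to the meridians of $N(K)$, so that it meets each of them $p$ times. Let $F\subset Y$ be a compact orientable embedded surface which is transverse to $S$, meets $N(K)$ in $n>0$ meridian disks, and has $\partial F$ disjoint from $S\cup N(K)$.

The intersection $F\cap S$ consists of circles and $np/2$ arcs, called \emph{edges}. Since $\partial S$ is coherently oriented, each edge joins two points of $F\cap K$ of opposite sign. The \emph{faces} are the components of $S$ cut along the edges; we do not cut along the circles. The boundary of a face alternates between edges and \emph{corners}. Each corner runs along one of the $n$ arcs of $K-F$, and each of these arcs carries $p$ corners.

A face is \emph{monochrome} if it is a disk and all its corners lie on one arc. Its \emph{length} is its number of corners. A monochrome face of length $1$ is a \emph{monogon}; the others are bounded by Scharlemann cycles.

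\begin{lemma}\label{l:count}
The number $s$ of monochrome faces is at least $p+\chi(S)$.
\end{lemma}
\begin{proof}
Label the points of $F\cap K$ in order by $\Z/n$, and let arc $i$ run from point $i$ to point $i+1$. Orient the boundary of each face so that its corners follow $K$. If this boundary traverses an edge from $x$ to $y$, then the preceding corner is on arc $x-1$ and the next is on arc $y$. Give this side of the edge the weight $x-1-y$, reduced mod $n$ to lie in $\{0,\dots,n-2\}$. This is possible since $x\ne y$. The other side is traversed from $y$ to $x$, so the two weights of an edge add up to $n-2$.

The total weight around a disk face is a multiple of $n$, and is zero only if the face is monochrome. The total of all weights is $(n-2)np/2$. Hence there are at most $s+(n-2)p/2$ disk faces, and
\[\chi(S)\le s+(n-2)p/2-np/2=s-p.\qedhere\]
\end{proof}

\begin{construction}\label{c:swap}
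Let $f$ be a monochrome face on an arc $a$, with interior disjoint from $F$. Then $a$ and $f$ abut $F$ from the same side. Tube $F$ along $a$, and compress the result along $f$. Since $\partial f$ runs over the tube in one direction only, it is non-separating. So the new surface $F'$ is homeomorphic and homologous to $F$, has the same boundary, and meets $K$ in $n-2$ points. We say that $F'$ is obtained by a \emph{swap along $f$}.

If $f$ is a monogon, then $F'$ is isotopic to $F$. If $f$ has length $\ell\ge2$ and its edges lie in a disk $D\subset F$, then a neighborhood of $D\cup a\cup f$ is a punctured lens space with fundamental group $\Z/\ell$.
\end{construction}

Extending $S$ radially to $K$ gives a cycle mod $p$. Let $\omega:H_1(Y)\to\Z/p$ be intersection number with this cycle.

\begin{lemma}\label{l:planar}
Suppose that $F$ is connected and planar.
\begin{enumerate}
\item Let $f$ be a monochrome face of length $\ell\ge2$ on an arc $a$, and let $u$ be a loop made of $a$ and a path in $F$. Then $\omega(u)\ne0$ and $\ell\ge q$.
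\item If $S$ is small, then either there is a monogon, or there are monochrome faces on two different arcs.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $H_1(F)$ is generated by boundary curves, so $\omega$ vanishes on it. Since $\partial f$ is homologous to $\ell u$ modulo $H_1(F)$, we have $\ell\omega(u)=0$.

Choose points in two different corners of $f$ on the same meridian of $N(K)$. Join them by an arc in $f$, pushed to the positive side of $S$, and by an arc of the meridian. The resulting loop crosses $S$ coherently $j$ times, where $0<j<p$. It is homotopic into $F\cup a$, because $f$ is a disk. So $\omega(u)\ne0$, and $\ell$ has a prime factor in common with $p$. This proves (1).

If there is no monogon, then by (1) each arc carries at most $p/q$ monochrome faces. If $S$ is small, Lemma~\ref{l:count} gives $s>p/q$. This proves (2).
\end{proof}

\subsection{Bounding the degree}

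\begin{lemma}\label{l:degree}
For each closed $M$ there is a constant $P$ such that every hyperbolic knot $K\subset M$ with $\|K\|<1/2$ has a good $p$-Seifert surface realizing $\|K\|$ with $p\le P$.
\end{lemma}
\begin{proof}
Let $X$ be the exterior of $K$, and let $x$ be the Thurston norm on $H_2(X,\partial X;\R)$. Since $[K]$ has finite order, $H_2(X)\cong H_2(M)$. We claim that $x$ restricts to the Thurston norm of $M$ on this subspace.

Fix a good $p$-Seifert surface $S$ with $-\chi(S)<p$. Among the norm-minimizing surfaces in a class of $H_2(M)$, choose $F$ to minimize first $|F\cap K|$ and then the number of circles of $F\cap S$. No circle bounds a disk in $S$, since we could surger $F$ along an innermost one. If $F$ met $K$, Lemma~\ref{l:count} would provide a swap, reducing $|F\cap K|$. This proves the claim.

Let $p_0$ be the order of $[K]$, which is bounded in terms of $M$, and let $z$ be the class of a $p_0$-Seifert surface. Then $2p_0\|K\|$ is the minimum of $x(z+h)$ over $h\in H_2(X;\R)$; see \cite[\S2.2]{CG}. The norm $x$ is the maximum of finitely many integral functionals $e_i$ \cite{ThNorm}. By the claim, their restrictions to $H_2(X)$ belong to a finite set depending only on $M$.

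So we are minimizing $y$ subject to $y-e_i(h)\ge e_i(z)$. The right-hand sides are integers, and the rows of the coefficient matrix come from a fixed finite set. A minimal face of the solution set is defined by equalities among these constraints. By Cramer's rule it contains a point with denominator $D$ bounded in terms of $M$. A norm-minimizing surface in the class $D(z+h)$, made good, is the required surface.
\end{proof}

\section{Embedded surfaces}\label{s:embedded}

\subsection{Spheres and disks}

\begin{definition}
A \emph{tight pair} $(Y,K)$ consists of a compact connected $3$-manifold $Y$ with $\partial Y\neq\emptyset$ and a knot $K\subset Y$, such that
\begin{enumerate}
\item the exterior $C=Y-\inte N(K)$ is irreducible and has incompressible boundary;
\item every incompressible torus in $C$ is boundary parallel; and
\item $K$ has a small $p$-Seifert surface $S$ in $Y$.
\end{enumerate}
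\end{definition}

Throughout this section $(Y,K)$ is a tight pair. The phrase ``$\partial Y$ is not a torus'' means that $\partial Y$ is not a \emph{single} torus.

\begin{lemma}\label{l:tori}
A torus in $\inte C$ either bounds a compact submanifold of $\inte C$ or is parallel to a component of $\partial C$. In particular, if $\partial Y$ is not a torus, then a submanifold of $Y$ which contains $K$ and is bounded by one torus is a regular neighborhood of $K$.
\end{lemma}
\begin{proof}
Since $C$ is irreducible, a compressible torus bounds a solid torus or lies in a ball. An incompressible one is boundary parallel.
\end{proof}

\begin{proposition}\label{p:disks}
$Y$ is irreducible and $\partial Y$ is incompressible in $Y$.
\end{proposition}
\begin{proof}
Let $F$ be a compressing disk for $\partial Y$, chosen to minimize first $n=|F\cap K|$ and then the number of circles of $F\cap S$. By hypothesis $n>0$. Surgery along innermost disks shows that no disk face contains a circle. By Lemma~\ref{l:count} we can swap and reduce $n$, a contradiction.

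Now let $F$ be an essential sphere, minimal in the same sense. Again $n>0$ and no disk face contains a circle. There is no monogon, so by Lemma~\ref{l:planar} there are monochrome faces $f,f'$ on different arcs. The sphere $F'$ obtained by a swap along $f$ bounds a ball. Between $F$ and $F'$ lies a twice-punctured lens space, so the ball is on the side of $F'$ away from $F$. The same holds for $f'$.

If $f$ and $f'$ are on opposite sides of $F$, it follows that $Y$ is closed. If they are on the same side, then $f'$ is still a monochrome face for $F'$, and gives a punctured lens space inside a ball. Both are impossible.
\end{proof}

\subsection{Annuli}

Let $\A$ be a finite, possibly empty, union of disjoint incompressible annuli properly embedded in $Y$ and disjoint from $N(K)$. The \emph{pieces} of $\A$ are the components of the complement of an open collar of $\A$. The \emph{pattern} of a piece is its frontier in $Y$. We write $Y_K$ for the piece containing $K$. After an isotopy of $S$ in $C$, each circle of $S\cap\A$ is essential in both surfaces.

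\begin{proposition}\label{p:annuli}
Suppose that $\partial Y$ is not a torus. Then every incompressible annulus in $Y_K$ with boundary in $\partial Y$ can be isotoped off $K$ in $Y_K$, rel boundary.
\end{proposition}
\begin{proof}
Among all counterexamples choose $A$ to minimize first $n=|A\cap K|$ and then the number of circles of $A\cap S$. Then the disk faces lie in $Y_K$ and contain no circles, and none is a monogon. By Lemma~\ref{l:planar} there are monochrome faces $f,f'$ on different arcs. Let $A',A''$ be obtained by swaps along $f,f'$ respectively. By minimality, each of $A',A''$ can be isotoped off $K$. We first describe their relative position.

\smallskip
{\noindent\bf Case A.} ($f$ and $f'$ are on opposite sides of $A$) Push $A'$ and $A''$ off $A$ to the two sides. They are disjoint, and together with two annuli in $\partial Y$ they form a torus, which bounds a submanifold $W\supset A$.

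\smallskip
{\noindent\bf Case B.} ($f$ and $f'$ are on the same side of $A$) The two arcs have no common endpoint, so the edges of $f$ and of $f'$ form disjoint connected graphs in $A$. Neither graph lies in a disk, since $Y$ has no lens space summand. So a core circle $c$ divides $A$ into annuli $A_1,A_2$ containing one graph each. The first swap changes only $A_1$, and the second only $A_2$. After pushing the changed halves off $A$, the annuli $A'$ and $A''$ cross along $c$ and are otherwise disjoint, and $A\subset A'\cup A''$.

\smallskip
We claim that the union $A'\cup A''$ can be isotoped off $K$. Let $B',B''$ be isotopic to $A',A''$ rel boundary and disjoint from $K$, with $|B'\cap B''|$ least possible. They meet in core circles. Suppose that sub-annuli of $B'$ and $B''$ cobound a product region, and take an innermost one. By minimality this solid torus contains $K$, and by Lemma~\ref{l:tori} its core is $K$. Then $K$ is isotopic to a component of $\partial A$ and can be moved off $A$, a contradiction.

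So there is no product region. Pairs of incompressible surfaces with no product region between them are determined up to ambient isotopy by their individual isotopy classes; see \cite[Prop.~5.4]{Wald} and \cite[\S19]{Joh}. Hence $(B',B'')$ is isotopic to $(A',A'')$, proving the claim.

In Case B it follows that $A$ can be moved off $K$. In Case A the same follows unless $K\subset W$. But then $W$ is a regular neighborhood of $K$ by Lemma~\ref{l:tori}. So $A$ is boundary parallel in $W$, and again can be moved off $K$.
\end{proof}

\begin{lemma}\label{l:pants}
Suppose that $Y_K=B\times I$ with pattern $\partial B\times I$, where $B$ is a pair of pants. Then $K$ is isotopic in $Y_K$ to the core of a pattern annulus.
\end{lemma}
\begin{proof}
Since $K$ does not lie in a ball, it suffices to isotope $K$ into a level. If this is impossible, put $K$ in thin position with respect to the levels. Push the circles $S\cap(\partial B\times I)$ below all the levels that meet $K$. By Gabai's thin position argument (\cite[\S4]{Gabai3}; see also \cite[Lemma~3.2]{CG}), some level $F$ meets $K$ and determines no monogon in $S$. By Lemmas~\ref{l:count} and \ref{l:planar}(1), there is a loop $u\subset F\cup K$ with $\omega(u)\ne0$. But $\omega$ vanishes on $H_1(B\times I)=H_1(F)$.
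\end{proof}

\section{Singular surfaces}\label{s:singular}

From now on $M$ is closed and irreducible, so $\pi_2(M)=0$.

\subsection{A linear bound}

\begin{definition}
Let $Y\subset M$ be a compact submanifold. A \emph{test surface} is a map $f:\Sigma\to M$, where either $\Sigma$ is closed, connected and orientable of positive genus and $f$ is $\pi_1$-injective, or $\Sigma$ is a disk and $f(\partial\Sigma)\cap Y=\emptyset$. Homotopies are taken rel boundary.

Suppose $f$ is transverse to $\partial Y$. A component of $f^{-1}(\partial Y)$ is \emph{essential} if its image is homotopically non-trivial in $\partial Y$. Let $d(f)$ be the largest number of disjoint disks in $\Sigma$ bounded by essential components. Let $d[f]$ be the least value of $d$ on the homotopy class of $f$.
\end{definition}

\begin{proposition}\label{p:linear}
Let $(Y,K)$ be a tight pair with a Riemannian metric, such that $\partial Y$ is not a torus. Let $\B_0\subset C$ be a finite union of disjoint annuli which are essential in $Y$. There are a constant $c$ and a compact set $Q$, contained in the component of $C-\B_0$ adjacent to $N(K)$, with the following property.

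For any embedding $Y\subset M$, each test surface $f:\Sigma\to M$ is homotopic to a map $f'$ for which there is a compact subsurface $\Sigma_0\subset\inte\Sigma$ such that
\begin{enumerate}
\item $f'(\Sigma_0)\subset\inte Y$, and $f'(\Sigma-\Sigma_0)$ is disjoint from $\inte N(K)$; and
\item $f'(\partial\Sigma_0)$ lies in $Q$ and has length at most $c\,(d[f]+|\chi(\Sigma)|)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Enlarge $\B_0$ to a finite system $\A$ of essential annuli such that every essential annulus disjoint from $\A$ is parallel to a member of $\A$. Applying Proposition~\ref{p:annuli} to the new annuli one at a time, we may take $\A$ disjoint from $N(K)$. The loop theorem and the theory of the characteristic submanifold \cite{Joh} give the following for each piece $G$.
\begin{itemize}
\item[(P1)] Suppose the boundary of a singular disk in $G$ is essential in $\partial G$ and meets the pattern in at most two arcs. Then it meets it in exactly two, and $G$ is an $I$-bundle over an annulus, a M\"obius band or a pair of pants, with the pattern as its vertical boundary.
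\item[(P2)] Suppose $G$ is neither a solid torus nor such an $I$-bundle. Then a $\pi_1$-injective singular annulus, each of whose boundary circles lies in the pattern or in $\partial Y$, is homotopic rel boundary into $\partial G$.
\end{itemize}

If $Y_K$ is a solid torus, then $K$ is its core by Lemma~\ref{l:tori}. If it is an $I$-bundle over a pair of pants, then by Lemma~\ref{l:pants} we can add a parallel annulus to $\A$ so that $K$ is again the core of a solid torus piece. In these situations we take $Q=\partial N(K)$ and have no further use for $\B_0$. We then discard parallel copies from $\A$, keeping those that bound $Y_K$.

Homotope $f$ to minimize, in order, $d(f)$, the number of components of $f^{-1}(\partial Y)$, and the number of components of $f^{-1}(\A)$. A circle in either preimage which is null-homotopic in $\partial Y$ or $\A$ bounds a disk in $\Sigma$, and could be removed by redefining $f$ on that disk. So there are no such circles.

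Let $P=f^{-1}(Y)$. If $P=\Sigma$ we take $\Sigma_0=\Sigma$, so assume otherwise. No component of $P$ is a disk, by Proposition~\ref{p:disks}. If $P$ is non-empty, then exactly $d[f]$ of its complementary components are disks. Hence
\begin{equation}\label{e:euler}
|\chi(P)|\le d[f]+|\chi(\Sigma)|.
\end{equation}
Cut $P$ along $f^{-1}(\A)$ into components $P_i$. Let $k_i$ be the number of arcs of $\partial P_i$ that map to the pattern, and define the \emph{index} $I_i=k_i/2-\chi(P_i)$. Then $\sum I_i=|\chi(P)|$. By (P1) and minimality no $P_i$ is a disk with $k_i\le1$. So $I_i\ge0$, with equality only for rectangles and for annuli with $k_i=0$. If $I_i>0$, then $k_i\le6I_i$.

We now homotope the $P_i$ that map to $Y_K$. The homotopies keep each boundary arc or circle in the pattern or in $\partial Y$. They therefore extend to $\Sigma$ using collars disjoint from $N(K)$.

\smallskip
{\noindent\bf Case A.} ($Y_K$ is as in (P2)) By Lemma~\ref{l:tori}, no torus component of $\partial Y_K$ contains a pattern annulus. By Thurston's hyperbolization theorem, each part of the torus decomposition of $Y_K$ that meets $\partial Y_K$ is hyperbolic, with cusps at the pattern annuli and the tori, and with the rest of its boundary totally geodesic.

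Leeb's construction \cite{Leeb} alters these metrics only in the cusps at interior tori, and extends them over the remaining parts. It gives a complete non-positively curved metric, with geodesic boundary, on the union of $Y_K$ and its cusps. Let $Q=\partial Y_K\times[0,1]$ be a collar which is disjoint from $N(K)$ and on which the metric is hyperbolic.

By (P1) and (P2), each $P_i$ of index zero can be homotoped rel boundary into $\partial Y_K$. If $I_i>0$, triangulate $P_i$ with vertices at the endpoints of its $k_i$ arcs, and one vertex on each remaining boundary circle. This uses at most $10I_i$ triangles. Straighten them to ruled triangles, and then retract the cusps onto $\partial Y_K$.

By Gauss--Bonnet, the part of a triangle that maps to $\inte Q$ has area at most $\pi$. By the coarea formula, for some $t\in(0,1)$ the preimage of $\partial Y_K\times\{t\}$ is a closed $1$-manifold whose image has length at most a constant times $\sum I_i$. Let $\Sigma_0$ be the preimage of the region enclosed by this level. The conclusion follows from \eqref{e:euler}.

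\smallskip
{\noindent\bf Case B.} ($Y_K$ is a solid torus with core $K$) In $H_1(\partial Y_K)$ the class of $\partial P_i$ is $j_i$ times the meridian, for some integer $j_i$. We can homotope $P_i$ rel boundary to meet $N(K)$ in $|j_i|$ meridian disks. Let $\Sigma_0$ be the union of all these disks. It suffices to show that $\sum|j_i|\le12|\chi(P)|$.

The meridian of $Y_K$ crosses the pattern $m\ge2$ times, and $m|j_i|\le k_i$. So the $P_i$ of positive index contribute at most $6|\chi(P)|$. Those of index zero contribute nothing unless $m=2$. In that case $Y_K$ is an $I$-bundle over an annulus or a M\"obius band, and each contributing $P_i$ is a rectangle with $|j_i|=1$ whose two arcs span the pattern.

We claim that some piece $G$ adjacent to $Y_K$ is then not an $I$-bundle as in (P1). Otherwise $Y_K$ and its neighbors form an $I$-bundle over a surface $B$, in which $K$ is a non-peripheral essential simple closed curve. The surface $B$ is not a torus, since $[K]$ has finite order in $H_1(Y)$. It is not a Klein bottle, since $\partial Y$ is not a torus. So $\chi(B)<0$, and some two-sided simple closed curve in $B$ crosses $K$ essentially. The vertical annulus over it cannot be isotoped off $K$ in $Y$. This contradicts Proposition~\ref{p:annuli} applied to the empty system, and proves the claim.

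Each contributing rectangle thus shares a spanning arc with some $P_l$ that maps to $G$. If $I_l=0$, then by (P1) the rectangle $P_l$ can be pushed across $\A$, contrary to minimality. So $I_l>0$, and there are at most $6|\chi(P)|$ contributing rectangles.
\end{proof}

\subsection{Straightening}

\begin{lemma}\label{l:area}
For each $\delta>0$ there is a constant $c(\delta)$ with the following property. Consider a map of a compact orientable surface, of total genus at most $g$, to a complete hyperbolic $3$-manifold. Suppose the boundary maps to the $\delta$-thick part and has length $L$. Then the map is homotopic rel boundary to a piecewise smooth map of area at most $c(\delta)(L+g)$.
\end{lemma}
\begin{proof}
We may assume $\delta<1$. Cap off each boundary curve of length less than $\delta$ by a small cone. At most $L/\delta$ boundary curves remain. Homotope the sphere components to points. Triangulate the other components with $O(g+L/\delta)$ triangles, using boundary edges shorter than $\delta$, and straighten.

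Each triangle now has area at most $\pi$. The homotopies of the boundary edges, and the cones, have total area $O(L)$. Finally restore each capped curve by joining its cone to the surface with a degenerate annulus along the track of the cone point. This adds no further area.
\end{proof}

\subsection{Filling surfaces}

\begin{lemma}\label{l:fill}
There are finitely many closed test surfaces $f_1,\dots,f_k$ in $M$ and an integer $m\ge1$ with the following property. Suppose a finite connected graph in $M$ is disjoint from the images of maps homotopic to $f_1,\dots,f_k$. Then any two elements $g,h$ of the subgroup of $\pi_1(M)$ that it carries satisfy $[g^m,h^m]=1$.
\end{lemma}
\begin{proof}
Say that $g$ \emph{crosses} a surface if, in the universal cover, some $g$-invariant line has both ends tending away from a lift of the surface and has non-zero intersection number with it. In that case every loop representing $g$ meets every map homotopic to the surface.

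We use geometrization. If $\pi_1(M)$ is finite, no surfaces are needed. If $M$ is finitely covered by a torus bundle, take the fiber. Otherwise take the following surfaces.
\begin{itemize}
\item The JSJ tori.
\item In each Seifert piece with hyperbolic base, vertical tori over finitely many closed geodesics which together cross every closed geodesic of the base.
\item In each hyperbolic piece, finitely many closed quasi-Fuchsian surfaces such that every loxodromic element crosses one of them.
\end{itemize}
The last family exists for the following reason. By Kahn--Markovic \cite{KM} and Cooper--Futer \cite[Theorem~1.1]{CF}, any two points at infinity are separated by the limit circle of a closed quasi-Fuchsian surface. This is an open condition. Every axis has a translate meeting a fixed compact set, so finitely many surfaces suffice.

A finitely generated subgroup with no crossing element fixes a vertex of the JSJ tree. In a hyperbolic piece it has no loxodromic element, so it is abelian. In a Seifert piece with hyperbolic base, its image in the base group is finite or parabolic. Any other piece has virtually abelian fundamental group. In each case the subgroup has an abelian subgroup of index bounded in terms of $M$.
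\end{proof}

\section{Geometric limits}\label{s:limits}

Throughout this section $K_n$ is a sequence of hyperbolic knots in $M$ with small $p$-Seifert surfaces $S_n$, for a fixed $p$. Let $X_n=M-K_n$, with its hyperbolic metric. We pass to subsequences freely; in particular the $S_n$ are all homeomorphic. Thick and thin refer to a fixed $\epsilon$ smaller than the Margulis constant. For pleated surfaces and geometric limits see \cite{ThNotes, CEG}.

\subsection{The limit manifold}

\begin{lemma}\label{l:meridian}
The meridian $\mu_n$ of $K_n$ has bounded length on the maximal cusp torus of $X_n$, and these tori have bounded area.
\end{lemma}
\begin{proof}
Suppose that the lengths tend to infinity. By Futer--Kalfagianni--Purcell \cite[Theorem~1.1]{FKP}, $M$ is hyperbolic and the volumes of the $X_n$ are bounded. So the cusp areas are bounded, and the normalized length of $\mu_n$ tends to infinity. By Hodgson--Kerckhoff \cite{HK}, the $K_n$ are then isotopic to geodesics in $M$ with lengths tending to $0$, which is absurd.

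The slope of $\partial S_n$ differs from $\mu_n$ and has length at most $6|\chi(S_n)|$, by \cite[Theorem~5.1]{Agol}. The area bound follows.
\end{proof}

Based at a point of the maximal cusp torus, the $X_n$ therefore converge to a non-elementary hyperbolic manifold $X^1$. It has a distinguished rank two cusp, the \emph{knot cusp}, on which the $\mu_n$ correspond to a fixed slope $\mu$. The manifold $X^1$ need not contain a $p$-Seifert surface, since $S_n$ may leave through a Margulis tube. So we enlarge it.

\begin{construction}\label{c:limit}
Homotope $S_n$ to a pleated surface. Its thick part has boundedly many components. Each has bounded diameter and non-abelian fundamental group, and so stays a bounded distance from the thick part of $X_n$. Hence we can choose base points $x_n^1,\dots,x_n^r$, with mutual distances tending to infinity, such that each component stays a bounded distance from one of them. Let $x_n^1$ be the base point already chosen, and let $X^1,\dots,X^r$ be the geometric limits.

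Each compact thin annulus of the surface maps into the cusp or into a Margulis tube $U_n$. Call such a tube \emph{long} if the diameter of $\partial U_n$ tends to infinity. Its radius $\rho_n$ then tends to infinity too. The boundary curves of the annuli in long tubes determine finitely many rank one cusps of the $X^i$, which we call \emph{used}.

Remove the interiors of the used cusps from $\bigsqcup X^i$. On the boundary of each used cusp choose a compact annulus about a closed horocycle. The annuli belonging to one long tube correspond to disjoint parallel annuli on $\partial U_n$, and we may assume that their configuration is independent of $n$. For each long tube, attach a copy of $T^2\times[0,\infty)$ along annuli in $T^2\times\{0\}$ with this configuration.

Let $\NN$ be the interior of the resulting manifold, and let $\B\subset\NN$ be the union of the open attaching annuli. Let $\widehat\NN$ be obtained from $\NN$ by filling the knot cusp along $\mu$, and let $K\subset\widehat\NN$ be the core of the filling.

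For each compact $Y\subset\widehat\NN$ containing $N(K)$, and all large $n$, there is an embedding $e_n:(Y,K)\to(M,K_n)$. On the parts coming from the $X^i$ it is given by the approximate isometries of geometric convergence. It sends each $T^2\times[0,\infty)$ into its tube $U_n$. More precisely, the image lies in the union of the shell of points at distance between $\rho_n/3$ and $\rho_n/2$ from the core, and the radial \emph{strips} joining the attaching annuli to this shell.
\end{construction}

The manifold $\NN$ is made of irreducible manifolds glued along incompressible annuli, so it is irreducible. A hyperbolic manifold has no essential annulus between its cusps. Hence every incompressible torus in $\NN$ can be isotoped off $\B$, and cuts off an end $T^2\times[0,\infty)$. For the same reason, no essential curve in $\B$ is homotopic into the knot cusp.

\begin{lemma}\label{l:surface}
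The knot $K$ has a small $p$-Seifert surface in $\widehat\NN$.
\end{lemma}
\begin{proof}
Fix a large $n$, and pull back to $\NN$ the thick part and the cusps of the pleated surface, pushing them out of the used cusps. A thin annulus in the cusp of $X_n$, or in a tube of bounded diameter, also pulls back.

In any other tube the length of the meridian on $\partial U_n$ tends to infinity. The two boundary curves of a thin annulus project to curves of bounded length on $\partial U_n$ that are homotopic in $U_n$. So they are homotopic in $\partial U_n$, and hence in $\NN$. We obtain a map of $S_n$ to $\NN$, with boundary on $\partial N(K)$ representing $p[K]$.

Double a compact submanifold containing the image along $\partial N(K)$. By Gabai's theorem that the singular and embedded norms agree \cite[Cor.~6.18]{Gabai1}, the doubled surface is homologous to an embedded one of complexity at most $2|\chi(S_n)|$. Make this surface meet $\partial N(K)$ in essential curves. One of its two halves is a $p$-Seifert surface of complexity at most $|\chi(S_n)|$, and we make it good.
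\end{proof}

\begin{lemma}\label{l:inject}
Let $C\subset\NN$ be compact and let $R>0$. For all large $n$, a loop in $C$ whose image is null-homotopic in the $R$-neighborhood of $e_n(C)$ in $X_n$ is null-homotopic in $\NN$.
\end{lemma}
\begin{proof}
Choose $D$ larger than $R$ plus the greatest distance from a point of $C\cap X^i$ to the thick part of $X^i$, for every $i$. Cut the neighborhood along the tori at depth $D$ in the long tubes.

The outer part lies within a bounded distance of the base points, so it is identified with a subset of $\bigsqcup X^i$. It meets the cutting tori only within distance $R$ of the strips, and thus only in the used cusps. For large $n$ the inner parts miss the cores of the tubes, so they lie in copies of $T^2\times I$. Retracting the deep part of each used cusp onto its attaching annulus, we obtain a map from the neighborhood to $\NN$. Its composition with $e_n$ is homotopic to the inclusion of $C$.
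\end{proof}

\begin{lemma}\label{l:core}
Suppose that $X^1$ has infinite volume. Then there is a tight pair $(Y,K)$ with $Y\subset\widehat\NN$ such that $\partial Y$ is incompressible in $\NN$, $\partial Y$ is not a torus, and $Y\cap\B$ consists of annuli which are essential in $Y$.
\end{lemma}
\begin{proof}
Consider compact connected submanifolds of $\widehat\NN$ that contain $N(K)$ and a small $p$-Seifert surface $S$. Sphere boundary components can be filled in, since $\NN$ is irreducible. Among those with no sphere boundary, choose $Y$ to minimize the sum of $2\,\mathrm{genus}-1$ over the boundary components.

If $\partial Y$ compressed to the outside, we could add a $2$-handle. If it compressed in $C=Y-\inte N(K)$, we could take the disk disjoint from $S$, cut along it, and keep the component containing $K$. Either move reduces the sum. So $\partial Y$ is incompressible in $\NN$, and $C$ is irreducible. An incompressible torus in $C$ cuts off a product end of $\NN$, and so is boundary parallel in $C$.

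If $\partial Y$ were empty or a torus, we could isotope it off $\B$. Then $C$ would lie in $X^1$ and be bounded by cusp tori, so $X^1$ would have finite volume.

Finally isotope $\partial Y$ in $\NN$ to meet $\B$ minimally. Then $Y\cap\B$ consists of annuli which are essential in $C$. If one were boundary parallel in $Y$, then $K$ would be the core of the region of parallelism, by Lemma~\ref{l:tori}. An essential curve in $\B$ would then be homotopic into the knot cusp, which is impossible.
\end{proof}

\subsection{The area estimate}

For the rest of this section $X^1$ has infinite volume and $Y$ is given by Lemma~\ref{l:core}. Write $Y_n=e_n(Y)\subset M$.

\begin{proposition}\label{p:area}\leavevmode
\begin{enumerate}
\item For each closed test surface $f$ in $M$ there is a constant $a_f$ such that, for all large $n$, $f$ is homotopic to a map whose part in $X_n-Y_n$ has area at most $a_f$.
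\item Let $\gamma$ be a loop in the thick part of $X^1$ which is disjoint from $Y$ and essential in $X^1$. Then for all large $n$ the corresponding loop in $X_n$ is essential in $M$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $f:\Sigma\to M$ be the given closed surface, or a disk bounded by the image of $\gamma$. Let $d=d[f]$, computed with respect to $Y_n$. We show that $d=0$ for large $n$.

Apply Proposition~\ref{p:linear} with $\B_0=Y\cap\B$. The set $Q$ is a compact subset of $X^1$. So $e_n$ is uniformly Lipschitz on $Q$, and the injectivity radius on $e_n(Q)$ is bounded below. Apply Lemma~\ref{l:area} to $\Sigma-\inte\Sigma_0$, which maps to $X_n$, and perturb the result to be transverse to $\partial Y_n$. We obtain a map $f''$ homotopic to $f$ with
\begin{equation}\label{e:area}
\text{area of $f''$ outside $Y_n$}\ \le\ c'(d+1),
\end{equation}
where $c'$ is independent of $n$.

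Since $d(f'')\ge d$, there are $d$ disjoint disks in $\Sigma$ bounded by essential components of $(f'')^{-1}(\partial Y_n)$. We may take them innermost. Let $\Delta$ be one of them. Cut $\Delta$ along the components in its interior, and let $\Delta^\circ$ be the part adjacent to $\partial\Delta$. The other boundary curves of $\Delta^\circ$ are null-homotopic in $\partial Y_n$, and we cap them off there to obtain a singular disk $\widehat\Delta$. Since $\partial Y$ is incompressible in $Y$, the surface $\Delta^\circ$ maps to the outside of $Y_n$. In particular $\widehat\Delta$ maps to $X_n$.

Put $a=3c'$. We claim that for large $n$ every such $\Delta^\circ$ has area greater than $a$. Suppose not, and apply the coarea formula to the distance from $e_n(C)$. For some $t\in(0,a)$, the points of $\Delta^\circ$ at distance $t$ form closed curves of total length at most $1$. These curves bound subdisks of $\widehat\Delta$, so they lift to closed curves in $\HH^3$, where they bound cones of radius at most $1$. Replace the outermost subdisks by these cones.

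This shows that $f''(\partial\Delta)$ is null-homotopic in the $(a+1)$-neighborhood of $e_n(C)$. By Lemma~\ref{l:inject}, for large $n$ the corresponding loop in $\partial Y$ is null-homotopic in $\NN$. This contradicts the incompressibility of $\partial Y$ in $\NN$, and proves the claim.

By \eqref{e:area} we now have $3c'd\le c'(d+1)$, so $d=0$. For a closed surface, \eqref{e:area} gives (1). For a disk, $d=0$ means that some null-homotopy has no essential components. After removing the inessential ones it misses $Y_n$, so the image of $\gamma$ is null-homotopic in $X_n$. For large $n$ this contradicts geometric convergence, which proves (2).
\end{proof}

\subsection{Graphs far from the knot}

\begin{lemma}\label{l:far}
Outside any compact set $B$, the thick part of $X^1$ contains a finite connected graph that carries a non-abelian subgroup of $\pi_1(X^1)$.
\end{lemma}
\begin{proof}
The thick part is non-compact, since the volume is infinite. Enlarge $B$ to a compact submanifold which contains each boundary torus of the thick part that it meets, and meets each boundary annulus in an essential sub-annulus or not at all. Let $E$ be an unbounded component of the complement of $B$ in the thick part.

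Suppose that the image of $\pi_1(E)$ is abelian. Let $H$ be the maximal abelian subgroup containing it, or the trivial group if the image is trivial. Lift $E$ to $\HH^3/H$. Every component of the intersection of $E$ with the boundary of the thin part carries an essential loop, so it lifts to the boundary of the thin part of $\HH^3/H$. Thus $E$ is an unbounded subset of the thick part of $\HH^3/H$ with compact frontier there.

That thick part has one end, so $E$ contains all of it outside a compact set. Consequently, each point at infinity outside the limit set of $H$ has a half-space neighborhood that embeds in $X^1$. So the limit set of $\pi_1(X^1)$ has at most two points, a contradiction.
\end{proof}

\section{Finiteness}\label{s:finiteness}

\begin{theorem}\label{t:main}
Let $M$ be a closed, irreducible, orientable $3$-manifold. Up to homeomorphism of $M$:
\begin{enumerate}
\item there are only finitely many hyperbolic knots $K\subset M$ with $\|K\|<1/4$; and
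\item if $M$ is a rational homology sphere, there are only finitely many homologically non-trivial hyperbolic knots $K\subset M$ with $\|K\|<1/2-1/(2q)$, where $q$ is the least prime dividing the order of $[K]$ in $H_1(M)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Each of these knots has a small $p$-Seifert surface with $p$ bounded in terms of $M$. In (1) this follows from Lemma~\ref{l:degree}, and in (2) we take $p$ to be the order of $[K]$. So if the theorem fails, there is a sequence $K_n$ as in \S\ref{s:limits} for which the pairs $(M,K_n)$ are pairwise non-homeomorphic.

\smallskip
{\noindent\bf Case A.} ($X^1$ has infinite volume) Take $f_1,\dots,f_k$ and $m$ from Lemma~\ref{l:fill}. By Proposition~\ref{p:area}(1), for large $n$ we can homotope these surfaces so that their total area outside $Y_n$ is at most a constant $a_0$.

Let $\delta=\epsilon/100$. Choose a maximal $\delta$-separated set in the thick part of $X^1$, and join its points by geodesics when their distance is at most $3\delta$. Every path in the thick part is homotopic to a nearby path in this graph. By Lemma~\ref{l:far} the graph has finite connected subgraphs $\Gamma_1,\Gamma_2,\dots$ whose $\epsilon$-neighborhoods are disjoint from each other and from $Y$, such that $\Gamma_j$ carries non-commuting elements $g_j,h_j$ of $\pi_1(X^1)$.

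Since $\pi_1(X^1)$ is a torsion-free Kleinian group, $[g_j^m,h_j^m]\ne1$. Fix $j$. By Proposition~\ref{p:area}(2), for large $n$ the image of this commutator is non-trivial in $\pi_1(M)$. By Lemma~\ref{l:fill}, every graph homotopic to the image of $\Gamma_j$ meets one of our surfaces.

Move each vertex of the image of $\Gamma_j$ independently and uniformly in a ball of radius $\delta/10$, keeping the edges geodesic. The probability that a given edge meets the surfaces is at most a universal constant times their area within $5\delta$ of that edge. These neighborhoods of edges have uniformly bounded overlap. Since some edge always meets the surfaces, their area in the $5\delta$-neighborhood of the image of $\Gamma_j$ is at least a universal constant $c_0>0$.

Now choose $J>a_0/c_0$, and take $n$ large enough for this to apply to $\Gamma_1,\dots,\Gamma_J$. Then the surfaces have area at least $Jc_0>a_0$ outside $Y_n$, a contradiction.

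\smallskip
{\noindent\bf Case B.} ($X^1$ has finite volume) Then $X^1$ has no rank one cusps, so $\NN=X^1$. Thus $\widehat\NN$ is the interior of a compact manifold $Y$ bounded by tori. For large $n$, the pair $(M,K_n)$ is obtained from $(Y,K)$ by Dehn filling, along slopes whose lengths all tend to infinity. If $\partial Y=\emptyset$, the pairs are all homeomorphic, contrary to assumption. So $(Y,K)$ is a tight pair, by Lemma~\ref{l:surface}. By Proposition~\ref{p:disks}, $Y$ is irreducible with incompressible boundary.

Suppose $\partial Y$ is disconnected. By Proposition~\ref{p:annuli}, an essential annulus in $Y$ would give one in $X^1$. So there is none, and every component of $\partial Y$ lies in a hyperbolic piece of the JSJ decomposition of $Y$. By the hyperbolic Dehn surgery theorem, the hyperbolic pieces of $M$ contain arbitrarily short geodesics, which is absurd.

If $\partial Y$ is a torus, then infinitely many slopes on it yield $M$. It is a well-known consequence of geometrization that this cannot happen, and we recall why. If the JSJ piece containing $\partial Y$ is hyperbolic, argue as above. If it is Seifert fibered, there are three possibilities after passing to a subsequence.
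\begin{itemize}
\item The distance from the slope to the fiber is unbounded. Then so are the orders of the exceptional fibers of $M$.
\item The piece is a cable space and the distance is $1$. Then the filled piece is a solid torus, giving infinitely many slopes on the next torus, and we induct on the number of pieces.
\item Otherwise the slopes differ by unbounded twisting along the fiber. Then the Euler number of the filled piece relative to its neighbors is unbounded, or the gluing map across it is unbounded if it becomes $T^2\times I$.
\end{itemize}
Each is impossible for a fixed $M$.
\end{proof}

\begin{corollary}\label{c:surgery}
Let $M$ be a closed irreducible $3$-manifold with $|H_1(M)|=p\ge2$, and let $q$ be the least prime dividing $p$. Only finitely many hyperbolic knots $J\subset S^3$ with $2g(J)-1<p-p/q$ have a surgery homeomorphic to $M$.
\end{corollary}
\begin{proof}
The core of such a surgery is a hyperbolic knot of order $p$ in $M$, with rational genus $(2g(J)-1)/2p$; see \cite[\S2.2]{CG}. By Theorem~\ref{t:main}(2) there are finitely many possibilities for the complement of $J$. By Gordon--Luecke \cite{GL}, the complement determines $J$ up to mirror image.
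\end{proof}

\begin{remark}\label{r:gap}
The weaker inequality $\|K\|<1/2$ is enough to make $\partial Y$ incompressible in Proposition~\ref{p:disks}. The stronger one enters only through Lemma~\ref{l:planar}(2). Without it, an annulus in $Y$ may be held on $K$ by Scharlemann cycles on a single arc, and the proof of Proposition~\ref{p:linear} breaks down. We expect finiteness to hold whenever $\|K\|<1/2$, but we have not proved this.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AJLO} T. Abe, I. D. Jong, J. Luecke and J. Osoinach, \emph{Infinitely many knots admitting the same integer surgery and a 4-dimensional extension}, arXiv:1409.4851.

\bibitem{Agol} I. Agol, \emph{Bounds on exceptional Dehn filling}, Geom. Topol. \textbf{4} (2000).

\bibitem{Agol2} I. Agol, \emph{Bounds on exceptional Dehn filling II}, Geom. Topol. \textbf{14} (2010).

\bibitem{Baker} K. Baker, \emph{Small genus knots in lens spaces have small bridge number}, Algebr. Geom. Topol. \textbf{6} (2006).

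\bibitem{BW} N. Bergeron and D. Wise, \emph{A boundary criterion for cubulation}, Amer. J. Math. \textbf{134} (2012).

\bibitem{CG} D. Calegari and C. Gordon, \emph{Knots with small rational genus}, Comment. Math. Helv. \textbf{88} (2013); arXiv:0912.1843.

\bibitem{CEG} R. Canary, D. Epstein and P. Green, \emph{Notes on notes of Thurston}, in London Math. Soc. Lecture Note Ser. \textbf{111}, 1987.

\bibitem{Chen} L. Chen, \emph{Spectral gap of scl in free products}, Proc. Amer. Math. Soc. \textbf{146} (2018).

\bibitem{CF} D. Cooper and D. Futer, \emph{Ubiquitous quasi-Fuchsian surfaces in cusped hyperbolic 3-manifolds}, Geom. Topol. \textbf{23} (2019).

\bibitem{FKP} D. Futer, E. Kalfagianni and J. Purcell, \emph{Dehn filling, volume, and the Jones polynomial}, J. Differential Geom. \textbf{78} (2008).

\bibitem{Gabai1} D. Gabai, \emph{Foliations and the topology of 3-manifolds}, J. Differential Geom. \textbf{18} (1983).

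\bibitem{Gabai3} D. Gabai, \emph{Foliations and the topology of 3-manifolds III}, J. Differential Geom. \textbf{26} (1987).

\bibitem{GMT} D. Gabai, R. Meyerhoff and N. Thurston, \emph{Homotopy hyperbolic 3-manifolds are hyperbolic}, Ann. of Math. \textbf{157} (2003).

\bibitem{GL} C. Gordon and J. Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. \textbf{2} (1989).

\bibitem{GN} J. Greene and Y. Ni, \emph{Non-simple genus minimizers in lens spaces}, arXiv:1305.0517.

\bibitem{HM} C. Hayashi and K. Motegi, \emph{Only single twist on unknots can produce composite knots}, Trans. Amer. Math. Soc. \textbf{349} (1997).

\bibitem{HK} C. Hodgson and S. Kerckhoff, \emph{Universal bounds for hyperbolic Dehn surgery}, Ann. of Math. \textbf{162} (2005).

\bibitem{IK} S. Ivanov and A. Klyachko, \emph{Quasiperiodic and mixed commutator factorizations in free products of groups}, Bull. London Math. Soc. \textbf{50} (2018).

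\bibitem{Joh} K. Johannson, \emph{Homotopy equivalences of 3-manifolds with boundaries}, Lecture Notes in Math. \textbf{761}, Springer, 1979.

\bibitem{KM} J. Kahn and V. Markovic, \emph{Immersing almost geodesic surfaces in a closed hyperbolic three manifold}, Ann. of Math. \textbf{175} (2012).

\bibitem{Lack} M. Lackenby, \emph{Attaching handlebodies to 3-manifolds}, Geom. Topol. \textbf{6} (2002).

\bibitem{Leeb} B. Leeb, \emph{3-manifolds with(out) metrics of nonpositive curvature}, Invent. Math. \textbf{122} (1995).

\bibitem{NW} Y. Ni and Z. Wu, \emph{Heegaard Floer correction terms and rational genus bounds}, Adv. Math. \textbf{267} (2014).

\bibitem{Ras} J. Rasmussen, \emph{Lens space surgeries and L-space homology spheres}, arXiv:0710.2531.

\bibitem{Sch} M. Scharlemann, \emph{Smooth spheres in $\R^4$ with four critical points are standard}, Invent. Math. \textbf{79} (1985).

\bibitem{SS} M. Schmalian and S. Sivek, \emph{Lens space surgeries on knots of small genus}, arXiv:2609.39260.

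\bibitem{ThNotes} W. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\bibitem{ThNorm} W. Thurston, \emph{A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc. \textbf{59} (1986), no.~339.

\bibitem{Wald} F. Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. \textbf{87} (1968).

\end{thebibliography}

\end{document}
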